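\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Sharp Minimax Lower Bounds for Estimators\\ in the Whole Zone of Moderate Deviation Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local minimax lower bound, with exact constant factor, for the probability that the error of an estimator leaves a convex symmetric set of radius $b_n$. It holds in every regular multidimensional model whenever $b_n\to0$ and $nb_n^2\to\infty$, and it is expressed through Chernoff information. The Gaussian form of the bound, previously known at most for $nb_n^3\to0$, is extended to $nb_n^4\to0$. This zone cannot be widened.
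\end{abstract}

\section{Introduction}

A confidence set $\hat\theta_n-b_n\Omega$ is useful when it rarely misses the parameter. The H\'ajek--Le Cam theorem \cite{ha,ih} bounds the probability of a miss from below for $b_n\asymp n^{-1/2}$, where this probability stays away from zero. Bahadur's theory \cite{ba} deals with fixed $b_n$ and gives only the exponent. Between the two lies the zone of moderate deviations, $b_n\to0$, $nb_n^2\to\infty$.

Logarithmic asymptotics in this zone are known under mild conditions (see \cite{ka,er03,er25,er26}). They leave a factor $\exp\{o(nb_n^2)\}$ undetermined. A bound accurate up to $1+o(1)$ was obtained by Ermakov, in \cite{er03} for a scalar parameter and in \cite{er12} for $\theta\in R^d$:
\begin{equation}\label{1.1}
\liminf_{n\to\infty}\ \sup_{|\theta-\theta_0|<C_nb_n}
\frac{P_\theta\bigl(I^{1/2}(\theta_0)(\hat\theta_n-\theta)\notin b_n\Omega\bigr)}
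{P(\zeta\notin n^{1/2}b_n\Omega)}\ge1 .
\end{equation}
Here $C_n\to\infty$, $I$ is the Fisher information and $\zeta$ is a standard Gaussian vector. The theorem of \cite{er12} requires, for some $0<\lambda\le1$,
\begin{itemize}
\item $nb_n^{2+\lambda}\to0$ and $b_n-b_{n-1}=o(n^{-1}b_n^{-1})$;
\item uniform remainders $O(|u|^{2+\lambda})$ in the mean square expansion of the root of the density and in the expansion of the squared Hellinger distance, a bounded moment of order $2+\lambda$ of the score, and a $\lambda$-H\"older matrix $I$;
\item a convex symmetric set $\Omega$ with $C^2$ boundary and nonvanishing principal curvatures.
\end{itemize}
The white noise version \cite{er13} has the same zone. We know of no later improvement of (\ref{1.1}).

Our aim is a sharp bound for the whole zone. We assume only that the root of the density is continuously differentiable in $L_2$ and that the set is convex and symmetric. The Gaussian tail then has to be replaced by an integral of two-point error probabilities, whose exponents are Chernoff informations \cite{ch}. The resulting bound is attained throughout the zone, in every dimension, by suitable models. From it we deduce (\ref{1.1}) for $nb_n^{2+\lambda}\to0$ with $\lambda$ up to $2$, and show that none of these zones can be widened. If the Fisher information is averaged over a suitable shrinking neighbourhood, the Gaussian bound holds for $nb_n^4\to0$ with no moment or H\"older condition.

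For a scalar location parameter and fixed $b_n$, the connection with testing two shifts goes back to Huber \cite{hu} and Sievers \cite{si}. Integration of two-point bounds against a prior is the method of Ziv and Zakai \cite{zz}; its vector form \cite{be} treats one linear functional at a time. The reduction of the Bayes risk to thin tubes appears in \cite{er12}. The new step here is a way of adding the two-point bounds over all directions without loss in the constant.

The letters $c,C$ stand for positive constants that may change from line to line. We write $u'v$ for the inner product, $I_d$ for the unit matrix, $\one$ for an indicator, and $a_n\sim a_n^*$ if $a_n/a_n^*\to1$. The surface measure on the unit sphere of $R^d$ is $d\omega$; for $d=1$ it is the counting measure on $\{-1,1\}$.

\section{Main Results}

Let $X_1,\dots,X_n$ be independent with common law $P_\theta$, where $\theta$ ranges over an open subset of $R^d$. Let $P_\theta$ have a density $f_\theta$, jointly measurable in $\theta$ and $x$, with respect to a $\sigma$-finite measure $\nu$. Put $\psi_\theta=f_\theta^{1/2}$ and $p_\theta(x)=\prod_{i=1}^nf_\theta(x_i)$, and let $\|\cdot\|$ be the norm of $L_2(\nu)$.

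\medskip\noindent{\bf A1.} Near $\theta_0$ the map $\theta\mapsto\psi_\theta\in L_2(\nu)$ is continuously differentiable, and $I(\theta)=4\int\dot\psi_\theta\dot\psi_\theta'\,d\nu$ is positive definite.

\medskip
Since $\psi_\theta\ge0$ and $\|\psi_\theta\|=1$, we have $\dot\psi_\theta=\frac12\phi_\theta\psi_\theta$, where the score $\phi_\theta$ has $E_\theta\phi_\theta=0$. After an affine change of the parameter we may assume, and always do, that $\theta_0=0$ and $I(0)=I_d$. Throughout the paper
$$
b_n\to0,\qquad nb_n^2\to\infty,\qquad L_n=C_nb_n\to0,\qquad C_n\to\infty .
$$
The local minimax risk for a Borel set $W$ is
$$
R_n(W)=\inf_{\hat\theta_n}\ \sup_{|\theta|<L_n}P_\theta(\hat\theta_n-\theta\notin W).
$$

\noindent{\bf B.} The Borel set $\Omega_n$ is convex, $\Omega_n=-\Omega_n$, and the largest open ball about zero contained in $\Omega_n$ has radius $b_n$.

\medskip
For a unit vector $\omega$ let $\varrho(\omega)=\sup\{t:t\omega\in\Omega_n\}$. Put $\Sigma_n=\{\omega:\varrho(\omega)\le2b_n\}$, and for $\omega\in\Sigma_n$ let $u_\omega=\varrho(\omega)\omega\in\partial\Omega_n$. The Chernoff information is
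$$
K(\theta,\vartheta)=-\ln\inf_{0<s<1}M(s),\qquad M(s)=\int f_\theta^{1-s}f_\vartheta^{s}\,d\nu .
$$
Define
\begin{equation}\label{2.1}
B_n(\theta)=(2\pi)^{-d/2}\int_{\Sigma_n}(n^{1/2}|u_\omega|)^{d-2}
\exp\{-nK(\theta-u_\omega,\theta+u_\omega)\}\,d\omega .
\end{equation}
In the Gaussian shift model $K(\theta-u,\theta+u)=|u|^2/2$ and $B_n\sim P(\zeta\notin n^{1/2}\Omega_n)$; see (\ref{5.1}).

Fix a smooth even function $\chi\ge0$ with compact support in the open unit ball and $\int\chi^2=1$. Put $\chi_n(\theta)=L_n^{-d/2}\chi(\theta/L_n)$ and $\varpi_n=\chi_n^2$.

\begin{theorem}\label{t1}
Assume A1 and B. Then
$$
R_n(\Omega_n)\ge(1+o(1))\int B_n(\theta)\,\varpi_n(\theta)\,d\theta .
$$
\end{theorem}

Nothing is required of the rate at which $b_n$ tends to zero, or of the boundary of $\Omega_n$. Polytopes and unbounded sets are allowed.

To return to the Gaussian tail we shall use, for some $0<\lambda\le2$, the following condition.

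\medskip\noindent{\bf A2.} Near zero, $E_\theta|\phi_\theta|^{2+\lambda/2}\le C$ and $I(\theta)+I(-\theta)-2I(0)\le C|\theta|^\lambda I_d$.

\begin{theorem}\label{t2}
Assume A1. Let $\Omega\ne R^d$ be a convex symmetric Borel set with nonempty interior, and let $G_n=P(\zeta\notin n^{1/2}b_n\Omega)$.

(i) If A2 holds and $nb_n^{2+\lambda}\to0$, then $\liminf R_n(b_n\Omega)/G_n\ge1$. In other words, (\ref{1.1}) holds for all estimators.

(ii) Let $nb_n^4\to0$ and $L_n\ge n^{1/2}b_n^2$. Put $\bar I_n=\int I(\theta)\varpi_n(\theta)\,d\theta$. Then, with no further assumption, $\liminf R_n(b_n\bar I_n^{-1/2}\Omega)/G_n\ge1$.
\end{theorem}

Part (i) contains the theorem of \cite{er12} quoted above. Indeed, it is assumed there that $\|\psi_{\theta+u}-\psi_\theta-u'\dot\psi_\theta\|\le C|u|^{1+\lambda/2}$. Applying this to the three increments between $\theta$, $\theta+u$ and $\theta+u+v$, with $|v|=|u|$, gives $\|\dot\psi_{\theta+u}-\dot\psi_\theta\|\le C|u|^{\lambda/2}$, and hence A1. The moment and H\"older conditions of \cite{er12} imply A2.

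If the score has a bounded third moment and $I$ is twice continuously differentiable, then A2 holds with $\lambda=2$. The zone thus grows from $b_n=o(n^{-1/3})$ to $b_n=o(n^{-1/4})$. Part (ii) averages the information in the manner of the van Trees inequality. It has the following consequence.

\begin{corollary}\label{c1}
In every location family on $R^d$ with finite Fisher information, (\ref{1.1}) holds for $nb_n^4\to0$, for every $\Omega$ as in Theorem \ref{t2} and every $C_n\to\infty$.
\end{corollary}

The next two theorems show that these results are sharp.

\begin{theorem}\label{t3}
Let $f$ be a log-concave density on $R^1$ with Fisher information $1$, and let $K_1(b)$ be the Chernoff information between $f(\cdot-b)$ and $f(\cdot+b)$. Let $f_\theta(x)=\prod_{j=1}^df(x_j-\theta_j)$ and $\Omega_n=[-b_n,b_n]^d$. Then $B_n$ does not depend on $\theta$, and in the whole zone
$$
R_n(\Omega_n)\sim B_n\sim 2d\,(2\pi nb_n^2)^{-1/2}\exp\{-nK_1(b_n)\}.
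$$
\end{theorem}

\begin{theorem}\label{t4}
Let $\Omega=[-1,1]^d$. For every $\lambda\in(0,2]$ there is a model satisfying A1 and A2 in which
$$
R_n(b_n\Omega)/G_n\le(1+o(1))\exp\{-nb_n^{2+\lambda}/12\}.
$$
For $\lambda=2$ the model can be taken analytic, with constant Fisher information. Thus the zones in both parts of Theorem \ref{t2} cannot be widened.
\end{theorem}

One might hope that the bound of Theorem \ref{t1} is attained for every set. For $d\ge2$ this is false, because three parameter values can be harder to separate than any two.

\begin{proposition}\label{p1}
Let $d=2$, let $f_\theta(x)=\prod_{j=1}^2\exp\{x_j-\theta_j-e^{x_j-\theta_j}\}$, and let $\Omega_n$ be the open disc of radius $b_n$. If $nb_n^4\to\infty$, then $R_n(\Omega_n)/B_n\to\infty$.
\end{proposition}

We do not determine the exact asymptotics of $R_n$ for an arbitrary set and model.

Section 3 proves Theorem \ref{t1}, using three lemmas whose proofs are given in section 4. Section 5 proves Theorem \ref{t2} and Corollary \ref{c1}. The remaining statements are proved in section 6.

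\section{Proof of Theorem \ref{t1}}

Write $b=b_n$, $L=L_n$, $r=n^{1/2}b$, $\psi=\psi_0$ and $\phi=\phi_0$. By a {\it pair} we mean two points $\theta$ and $\vartheta=\theta+2u$, where $|\theta|\le L$, $u=u_\omega$ and $\omega\in\Sigma_n$. All remainders are uniform over pairs, and $n$ is taken large enough.

The two points of a pair cannot both be covered, so each pair gives a two-point bound. A plain sum of these bounds would count the same error many times. The following lemma shares every sample among the directions.

\begin{lemma}\label{l1}
For every $\epsilon>0$ and all large $n$ there is a measurable function $k(\theta,\omega,x)\ge0$ such that
\begin{equation}\label{3.1}
k(\theta,\omega,x)=k(\vartheta,-\omega,x),\qquad \int_{\Sigma_n}k(\theta,\omega,x)\,d\omega\le1,
\end{equation}
and, whenever $|\theta|,|\vartheta|\le L$,
\begin{equation}\label{3.2}
\int k\,\min\{p_\theta,p_\vartheta\}\,d\nu^n\ge
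2(1-4\epsilon)(2\pi)^{-d/2}(n^{1/2}|u|)^{d-2}e^{-nK(\theta,\vartheta)}.
\end{equation}
\end{lemma}

We first deduce the theorem. Put $\varpi_n^*(\theta)=\sup_{|v|\le2b}\varpi_n(\theta+v)$. This function is supported in $\{|\theta|<L\}$, and $\int\varpi_n^*\to1$ because $b/L\to0$. The boundary of $\Omega_n$ is Lebesgue null. Hence the risk integrated against $\varpi_n^*$ does not change if $\Omega_n$ is replaced by its interior, and we take $\Omega_n$ open.

Let $e(\theta,x)=\one\{\hat\theta_n(x)-\theta\notin\Omega_n\}$. If both points $\hat\theta_n-t\pm u_\omega$ belonged to $\Omega_n$, so would their half-difference $u_\omega$. Therefore
$$
e(t-u_\omega,x)+e(t+u_\omega,x)\ge1 .
$$
We use the inequality in (\ref{3.1}), substitute $\theta=t-u_\omega$, and then average over $\omega$ and $-\omega$, using the symmetry in (\ref{3.1}). This gives
\begin{align*}
\int&\varpi_n^*(\theta)P_\theta(\hat\theta_n-\theta\notin\Omega_n)\,d\theta\\
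&\ge\iiint\varpi_n(t)\,e(t-u_\omega,x)\,p_{t-u_\omega}(x)\,k(t-u_\omega,\omega,x)\,d\nu^n\,d\omega\,dt\\
&\ge\frac12\iiint\varpi_n(t)\min\{p_{t-u_\omega}(x),p_{t+u_\omega}(x)\}\,k(t-u_\omega,\omega,x)\,d\nu^n\,d\omega\,dt .
\end{align*}
By (\ref{3.2}) the last expression is at least $(1-4\epsilon)\int B_n\varpi_n$. Since $\epsilon$ is arbitrary, Theorem \ref{t1} follows.

The construction of $k$ uses the tilted measure of a pair, as in \cite{ch,br}.

\begin{lemma}\label{l2}
The function $M$ has a unique minimum point $s=\frac12+o(1)$, and $K(\theta,\vartheta)=(1+o(1))|u|^2/2$. Let $Q$ be the law with density $q=f_\theta^{1-s}f_\vartheta^s/M(s)$, and let $\ell=\ln(f_\vartheta/f_\theta)$ on $\{q>0\}$, $\ell=0$ elsewhere. Then $E_Q\ell=0$ and
\begin{equation}\label{3.3}
\|q^{1/2}-\psi\|=O(L),\qquad
\Bigl\|\frac{q^{1/2}\ell}{2|u|}-\omega'\phi\,\psi\Bigr\|=o(1).
\end{equation}
These statements hold for all $u=|u|\omega$ with $0<|u|\le2b$.
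\end{lemma}

Put $\tau=\phi\,\one\{|\phi|\le L^{-1/2}\}$, with $\phi=0$ where $\psi=0$. By (\ref{3.3}),
\begin{equation}\label{3.4}
\|\tau q^{1/2}-\phi\psi\|=o(1).
\end{equation}
Define
\begin{gather*}
\mu=E_Q\tau,\qquad T=\frac1n\sum_{i=1}^n\tau(X_i),\qquad Z=n^{1/2}(T-\mu),\\
\Lambda=\sum_{i=1}^n\ell(X_i),\qquad \sigma=2n^{1/2}|u|,\qquad g(t)=\min\{e^{-st},e^{(1-s)t}\}.
\end{gather*}
We also write $Q$ for the law of a sample from $Q$. Then
\begin{equation}\label{3.5}
\min\{p_\theta,p_\vartheta\}\,d\nu^n=e^{-nK(\theta,\vartheta)}g(\Lambda)\,dQ .
\end{equation}
Interchanging $\theta$ and $\vartheta$ leaves $Q$, $\mu$ and $g(\Lambda)$ unchanged.

\begin{lemma}\label{l3}
Let $\zeta_{d-1}$ be a standard Gaussian vector in $R^{d-1}$, with $\zeta_0=0$. For fixed $a>0$,
\begin{gather}
\sigma E_Q[g(\Lambda);\,|Z|\le a]=4(2\pi)^{-1/2}P(|\zeta_{d-1}|\le a)+o(1),\label{3.6}\\
\sigma E_Q[g(\Lambda);\,\Lambda\ge0]=2(2\pi)^{-1/2}+o(1),\label{3.7}\\
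E_Q[g(\Lambda)\mid X_1,\dots,X_{[n/2]}]\le C/r .\label{3.8}
\end{gather}
\end{lemma}

Now fix $\theta$ and index $q,\mu,s$ by the direction. Put $w_\omega=2s_\omega u_\omega$ and $h(\omega_1,\omega_2)=\|q_{\omega_1}^{1/2}-q_{\omega_2}^{1/2}\|$.

\begin{lemma}\label{l4}
Uniformly in $\theta$ and in $\omega_1,\omega_2\in\Sigma_n$, with $h=h(\omega_1,\omega_2)$,
$$
h\ge cb\,|\omega_1-\omega_2|,\qquad
\mu_{\omega_1}-\mu_{\omega_2}=w_{\omega_1}-w_{\omega_2}+o(h).
$$
\end{lemma}

This lemma needs no regularity of $s_\omega$ as a function of $\omega$. For that reason A1 will suffice.

\medskip{\it Proof of Lemma \ref{l1}.} Let $V_a$ be the volume of a ball of radius $a$ in $R^{d-1}$, with $V_a=1$ if $d=1$. Fix $a$ so small that
$$
P(|\zeta_{d-1}|\le a)/V_a>(1-\epsilon)(2\pi)^{-(d-1)/2},
$$
and put
$$
k_0(\theta,\omega,x)=V_a^{-1}(n^{1/2}|u_\omega|)^{d-1}\,\one\{n^{1/2}|T-\mu_\omega|\le a\}.
$$
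This function has the symmetry in (\ref{3.1}), and $k_0\le Cr^{d-1}$. By (\ref{3.5}) and (\ref{3.6}), it satisfies (\ref{3.2}) with $1-\epsilon$ in place of $1-4\epsilon$.

Let $N$ be a constant, to be chosen later. For a given $\theta$, call two directions {\it near} if $n^{1/2}h\le N$, and {\it far} otherwise.

{\it Near directions.} We claim that, uniformly in $\theta$, $\omega_1$ and $x$,
\begin{equation}\label{3.9}
\int_{\omega\ {\rm near}\ \omega_1}k_0(\theta,\omega,x)\,d\omega\le1+o(1).
\end{equation}
The gauge $1/\varrho$ of $\Omega_n$ is $b^{-1}$-Lipschitz, so
\begin{equation}\label{3.10}
|\varrho(\omega)-\varrho(\omega_1)|\le4b\,|\omega-\omega_1|,\qquad\omega,\omega_1\in\Sigma_n .
\end{equation}
If $\omega$ is near $\omega_1$, then $|\omega-\omega_1|\le CN/r$ by Lemma \ref{l4}. For $d=1$ this forces $\omega=\omega_1$ and proves (\ref{3.9}). In general it gives $|u_\omega|\sim|u_{\omega_1}|$. Let $\Pi$ be the orthogonal projection onto $\omega_1^\perp$. Since $\Pi w_{\omega_1}=0$ and $2s_\omega\to1$, Lemma \ref{l4} gives
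$$
n^{1/2}\Pi(\mu_\omega-\mu_{\omega_1})=n^{1/2}|u_{\omega_1}|\,\Pi\omega+o(1).
$$
Thus, if $k_0(\theta,\omega,x)>0$, the point $n^{1/2}|u_{\omega_1}|\Pi\omega$ lies in the ball of $\omega_1^\perp$ with centre $n^{1/2}\Pi(T-\mu_{\omega_1})$ and radius $a+o(1)$. Near $\omega_1$ the map $\omega\mapsto\Pi\omega$ is injective, with Jacobian $1+o(1)$. These directions therefore have measure at most $(1+o(1))V_a(n^{1/2}|u_{\omega_1}|)^{1-d}$, and (\ref{3.9}) follows.

{\it Far directions.} Put $\tilde q_\omega(x)=\prod_{i\le n/2}q_\omega(x_i)$ and
$$
F(\theta,\omega_1,x)=\int_{\omega\ {\rm far\ from}\ \omega_1}
k_0(\theta,\omega,x)\,\one\{\tilde q_\omega(x)\ge\tilde q_{\omega_1}(x)\}\,d\omega .
$$
Let $Q$ and $\Lambda$ correspond to $(\theta,\omega_1)$. By Markov's inequality,
$$
Q(\tilde q_\omega\ge\tilde q_{\omega_1})\le(1-h^2/2)^{[n/2]}\le e^{-nh^2/8}.
$$
This event depends only on the first half of the sample, so (\ref{3.8}) applies. For far directions, $nh^2\ge N^2/2+cr^2|\omega-\omega_1|^2$. Hence
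\begin{equation}\label{3.11}
E_Q[g(\Lambda)F]\le\frac Cr\,e^{-N^2/16}\int r^{d-1}e^{-cr^2|\omega-\omega_1|^2}d\omega
\le\frac Cr\,e^{-N^2/16},
\end{equation}
where $C$ does not depend on $N$.

{\it Definition of $k$.} If $|\theta|,|\vartheta|\le L$, put
$$
k_1(\theta,\omega,x)=k_0(\theta,\omega,x)\,\one\{F(\theta,\omega,x)\le\epsilon\}\,
\one\{F(\vartheta,-\omega,x)\le\epsilon\},
$$
and otherwise put $k_1=0$. Let $k=k_1/(1+2\epsilon)$. It has the required symmetry. By (\ref{3.5}) and (\ref{3.11}), applied at both ends of the pair,
$$
\int(k_0-k_1)\min\{p_\theta,p_\vartheta\}\,d\nu^n
\le C\epsilon^{-1}e^{-N^2/16}\,r^{d-2}e^{-nK(\theta,\vartheta)}.
$$
Since $b\le|u|\le2b$, we can fix $N$ so that $k_1$ satisfies (\ref{3.2}) with the factor $1-2\epsilon$. Then $k$ satisfies (\ref{3.2}).

Finally, fix $\theta$ and $x$, and let $A=\{\omega:k_1(\theta,\omega,x)>0\}$. For $\omega_1\in A$ we have $F(\theta,\omega_1,x)\le\epsilon$. Splitting into near and far directions and using (\ref{3.9}), we get
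$$
\int_A k_1\,\one\{\tilde q_\omega\ge\tilde q_{\omega_1}\}\,d\omega\le1+2\epsilon .
$$
Choose $\omega_1\in A$ to minimize $\tilde q_{\omega_1}(x)$, or pass to the limit along a minimizing sequence. This gives $\int k_1\,d\omega\le1+2\epsilon$ and completes the proof.

\section{Proofs of Lemmas \ref{l2}--\ref{l4}}

By A1, uniformly in $|\theta_1|,|\theta_2|\le2L$,
\begin{equation}\label{4.1}
\|\psi_{\theta_1}-\psi_{\theta_2}-\tfrac12(\theta_1-\theta_2)'\phi\,\psi\|=o(|\theta_1-\theta_2|).
\end{equation}

{\it Proof of Lemma \ref{l2}.} Put $\bar\psi=(\psi_\theta+\psi_\vartheta)/2$, and define $y\in[-1,1]$ by
$$
\psi_\vartheta=(1+y)\bar\psi,\qquad\psi_\theta=(1-y)\bar\psi,
$$
with $y=0$ where $\bar\psi=0$. Let
$$
dm=\bar\psi^2d\nu,\qquad H^2=\|\psi_\vartheta-\psi_\theta\|^2=4\int y^2dm,\qquad S=\int|y|^3dm .
$$
By (\ref{4.1}), in $L_2(\nu)$,
\begin{equation}\label{4.2}
\bar\psi=\psi+o(1),\qquad y\bar\psi/|u|=\tfrac12\omega'\phi\,\psi+o(1).
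\end{equation}
Hence $H\sim|u|$. Chebyshev's inequality gives $P_0(|y|>N|u|)\le CN^{-2}+o(1)$. By (\ref{4.2}) again,
\begin{equation}\label{4.3}
\lim_{N\to\infty}\limsup_{n\to\infty}\ \sup_{\theta,u}\ |u|^{-2}\int_{|y|>N|u|}y^2\,dm=0 .
\end{equation}
In particular $S=o(|u|^2)$.

Since $\int y\,dm=0$ and $\int(1+y^2)\,dm=1$,
$$
1-M(s)=\int\bigl\{1+y^2+(4s-2)y-(1-y)^{2-2s}(1+y)^{2s}\bigr\}\,dm .
$$
The integrand equals $8s(1-s)y^2$ plus a remainder that vanishes identically at $s=\frac12$. For $\frac14\le s\le\frac34$ the $s$-derivative of this remainder is $O(|y|^3)$. This follows from Taylor's formula when $|y|\le\frac12$, and from boundedness otherwise. Thus
\begin{equation}\label{4.4}
1-M(s)=\tfrac12H^2-2(s-\tfrac12)^2H^2+O(|s-\tfrac12|\,S),\qquad\tfrac14\le s\le\tfrac34 .
\end{equation}
The function $M$ is convex and analytic on $(0,1)$. So (\ref{4.4}) gives the statements about $s$ and $K$, and the vanishing of the derivative at the minimum gives $E_Q\ell=0$.

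The function $(M(s)q)^{1/2}$ lies between $\psi_\theta$ and $\psi_\vartheta$, and $M(s)=1+O(b^2)$. This proves the first relation in (\ref{3.3}). Next,
$$
M(s)^{1/2}q^{1/2}\ell=2\bar\psi\,(1-y)^{1-s}(1+y)^s\ln\frac{1+y}{1-y}=4y\bar\psi\,U_s(y).
$$
Here $U_s$ is bounded on $[-1,1]$ and $U_s(y)\to1$ as $y\to0$, uniformly in $s\in[\frac14,\frac34]$. Since $y\to0$ in $P_0$-probability, (\ref{4.2}) gives the second relation.

\medskip{\it Proof of Lemma \ref{l3}.} We use the Fourier method for local limit theorems (see \cite[Ch.~10]{bre}). It is enough to consider a sequence of pairs along which $\omega$ converges; we denote the limit by $\omega$ too.

Put $\xi=\ell/(2|u|)$. By (\ref{3.3}) and (\ref{3.4}), $\mu\to0$ and
$$
q^{1/2}(\xi,\ \tau-\mu)\to(\omega'\phi,\ \phi)\psi\quad\mbox{in }L_2(\nu).
$$
Under $Q$ the vector $(\xi,\tau-\mu)$ is centred, and its covariance matrix tends to that of $(\omega'\phi,\phi)$ under $P_0$. Its square is asymptotically uniformly integrable, by the argument used for (\ref{4.3}). Hence, as $n\to\infty$ and $(t,v)\to0$,
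$$
E_Q\exp\{it\xi+iv'(\tau-\mu)\}=1-\tfrac12|t\omega+v|^2+o(t^2+|v|^2).
$$
Consequently $\Phi_n(t,v)=E_Q\exp\{it\Lambda/\sigma+iv'Z\}$ tends to $\exp\{-|t\omega+v|^2/2\}$. Moreover, $\sigma/n^{1/2}\to0$, so for fixed $v$ and $A$ and for large $n$,
\begin{equation}\label{4.5}
|\Phi_n(t,v)|\le C_v\,e^{-t^2/8},\qquad|t|\le A\sigma .
\end{equation}

Let $g_0(z)=z^{-2}\sin^2z+(z+1)^{-2}\sin^2(z+1)$. This function is comparable to $(1+z^2)^{-1}$, and its Fourier transform is continuous with compact support. For fixed $t_0$ write $g_0(z)e^{it_0z}=\int e^{itz}\hat g(t)\,dt$. Let $\Pi$ be the projection onto $\omega^\perp$. By (\ref{4.5}) and dominated convergence,
\begin{align*}
\sigma E_Q[g_0(\Lambda)e^{it_0\Lambda+iv'Z}]&=\int\hat g(t/\sigma)\Phi_n(t,v)\,dt\\
&\to(2\pi)^{-1/2}e^{-|\Pi v|^2/2}\int g_0(z)e^{it_0z}\,dz .
\end{align*}
By L\'evy's continuity theorem, the image of $\sigma g_0(\Lambda)\,dQ$ under $(\Lambda,Z)$ converges weakly to the product of $(2\pi)^{-1/2}g_0(z)\,dz$ and the law of $\Pi\zeta$. The ratio $g/g_0$ converges uniformly to the bounded continuous function $e^{-|z|/2}/g_0(z)$. Since $\int e^{-|z|/2}dz=4$, we obtain (\ref{3.6}) and (\ref{3.7}).

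Let $\Lambda_2=\sum_{i>n/2}\ell(X_i)$. The characteristic function of $\Lambda_2/\sigma$ is bounded by $e^{-ct^2}$ on $|t|\le A\sigma$, as in (\ref{4.5}). Fourier inversion gives $\sup_zE_Qg_0(z+\Lambda_2)\le C/\sigma$. Since $g\le Cg_0$, this proves (\ref{3.8}).

\medskip{\it Proof of Lemma \ref{l4}.} We write the index $j$ for $\omega_j$, and put $\theta_j=\theta+2u_j$ and $D=|w_1-w_2|$. We have $|w_j|\ge b/2$ and
$$
D^2=(|w_1|-|w_2|)^2+|w_1||w_2||\omega_1-\omega_2|^2 .
$$
Together with (\ref{3.10}) and the identity $2(s_1-s_2)u_1=w_1-w_2-2s_2(u_1-u_2)$, this gives
\begin{equation}\label{4.6}
b|\omega_1-\omega_2|+|u_1-u_2|+|s_1-s_2||u_1|\le CD .
\end{equation}

Let $G$ be the set where $\psi>0$ and each of $\psi_\theta/\psi$, $\psi_{\theta_1}/\psi$, $\psi_{\theta_2}/\psi$ differs from $1$ by at most $L^{1/2}$. Then $P_0(G^c)=O(L)$, so
\begin{equation}\label{4.7}
\|\one_{G^c}\psi\|+\|\one_{G^c}\phi\psi\|=o(1).
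\end{equation}
On $G$, with the constant $z=\frac12\ln(M_2(s_2)/M_1(s_1))$,
$$
\ln\frac{q_1^{1/2}}{q_2^{1/2}}
=s_2\ln\frac{\psi_{\theta_1}}{\psi_{\theta_2}}+(s_1-s_2)\ln\frac{\psi_{\theta_1}}{\psi_\theta}+z .
$$
If $A_1,A_2$ are any two of the functions $q_1^{1/2},q_2^{1/2},\psi_\theta,\psi_{\theta_1},\psi_{\theta_2}$, then $\psi\ln(A_1/A_2)=(1+o(1))(A_1-A_2)$ uniformly on $G$. Apply this to the three logarithms, and use (\ref{4.1}), (\ref{4.6}) and (\ref{4.7}). Since $s_2(u_1-u_2)+(s_1-s_2)u_1=(w_1-w_2)/2$, we get, in $L_2(\nu)$,
\begin{equation}\label{4.8}
\one_G\,(q_1^{1/2}-q_2^{1/2})=\bigl(\tfrac12(w_1-w_2)'\phi+z\bigr)\psi+o(D+|z|).
\end{equation}
The main term has squared norm $D^2/4+z^2$. Hence $D+|z|\le Ch$, and (\ref{4.6}) gives the first claim.

By (\ref{3.4}) and (\ref{4.7}), $\tau(q_1^{1/2}+q_2^{1/2})=2\,\one_G\phi\psi+o(1)$ in $L_2(\nu)$. Therefore, by (\ref{4.8}),
\begin{align*}
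\mu_1-\mu_2&=\int\tau(q_1^{1/2}+q_2^{1/2})(q_1^{1/2}-q_2^{1/2})\,d\nu\\
&=2\int_G\phi\psi\,(q_1^{1/2}-q_2^{1/2})\,d\nu+o(h)=w_1-w_2+o(h).
\end{align*}

\section{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}

Put $J=I_d$ in case (i) and $J=\bar I_n$ in case (ii). In both cases $J\to I_d$. We apply Theorem \ref{t1} to $\Omega_n=b_nJ^{-1/2}\Omega$. Its inner radius has the order $b_n$, and in this section we denote that radius by $b$. Integration in polar coordinates gives
\begin{equation}\label{5.1}
G_n=P(J^{-1/2}\zeta\notin n^{1/2}\Omega_n)
\sim(2\pi)^{-d/2}\int_{\Sigma_n}(n^{1/2}|u_\omega|)^{d-2}e^{-nu_\omega'Ju_\omega/2}\,d\omega .
\end{equation}
Indeed, the directions outside $\Sigma_n$ contribute at most $P(|J^{-1/2}\zeta|\ge2r)$. This is negligible, because $n^{1/2}\Omega_n$ lies in a slab of half-width $r$.

By Theorem \ref{t1}, (\ref{5.1}) and Jensen's inequality, it suffices to prove that, uniformly in $b\le|u|\le2b$,
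\begin{equation}\label{5.2}
n\int K(\theta-u,\theta+u)\,\varpi_n(\theta)\,d\theta\le\tfrac12nu'Ju+o(1).
\end{equation}

We use $y,m,H,S$ of section 4 for the points $\theta-u$ and $\theta+u$. Maximizing (\ref{4.4}) in $s$ gives $K\le H^2/2+CS^2|u|^{-2}+C|u|^4$. Put
$$
\Delta_\theta=\psi_{\theta+u}-2\psi_\theta+\psi_{\theta-u},\qquad
{\cal E}(\theta)=\frac12\int_{-1}^1u'I(\theta+tu)u\,dt .
$$
By the parallelogram identity and the Cauchy inequality,
$$
H^2+\|\Delta_\theta\|^2=2\|\psi_{\theta+u}-\psi_\theta\|^2+2\|\psi_\theta-\psi_{\theta-u}\|^2\le{\cal E}(\theta).
$$
Thus
\begin{equation}\label{5.3}
K(\theta-u,\theta+u)\le\tfrac12{\cal E}(\theta)-\tfrac12\|\Delta_\theta\|^2+CS^2|u|^{-2}+C|u|^4 .
\end{equation}
We also have
\begin{equation}\label{5.4}
\int{\cal E}\,\varpi_n\,d\theta=\int u'I(\theta)u\;\tilde\varpi_n(\theta)\,d\theta,\qquad
\tilde\varpi_n(\theta)=\frac12\int_{-1}^1\varpi_n(\theta-tu)\,dt,
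\end{equation}
and $\tilde\varpi_n$ is an even probability density.

\medskip{\it Proof of (i).} Decreasing $L$ does not increase $R_n$, so we may assume $nb^2L^\lambda\to0$. By A2 and (\ref{5.4}), $\int{\cal E}\varpi_n\le|u|^2(1+CL^\lambda)$.

Put $\gamma=2+\lambda/2\le3$. Choose a version of $t\mapsto\psi_{\theta+tu}(x)$ that is absolutely continuous for almost every $x$. Differentiating $(\psi_{\theta+tu}+\delta)^{2/\gamma}$ and letting $\delta\downarrow0$, we get
$$
|\psi_{\theta+u}^{2/\gamma}-\psi_{\theta-u}^{2/\gamma}|
\le\int_{-1}^1|u'\phi_{\theta+tu}|\,\psi_{\theta+tu}^{2/\gamma}\,dt .
$$
The left-hand side is at least $c|y|\bar\psi^{2/\gamma}$. By Minkowski's inequality and A2,
$$
S\le\int|y|^\gamma\,dm\le C|u|^\gamma .
$$
So the last two terms in (\ref{5.3}) are $O(b^{2+\lambda})$, and (\ref{5.2}) follows.

\medskip
Without the moment condition, the term containing $S$ in (\ref{5.3}) has to be absorbed by the term $-\frac12\|\Delta_\theta\|^2$. We use a discrete weighted form of the inequality of Lions and Villani \cite{lv}, which bounds the $L_4$ norm of the derivative of a square root by second derivatives. Put $Y(\theta)=\int y^4\,dm$.

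\begin{lemma}\label{l5}
For $|u|\le2b$,
$$
\int Y\varpi_n\,d\theta\le C\int\|\Delta_\theta\|^2\varpi_n\,d\theta+C|u|^4L^{-2}.
$$
\end{lemma}

{\it Proof.} Fix $x$ and put
\begin{gather*}
a_0=\psi_\theta^{1/2},\qquad a_\pm=\psi_{\theta\pm u}^{1/2},\qquad
\alpha=a_+-a_0,\qquad\beta=a_0-a_-,\\
\Gamma(\theta)=(a_++a_0)\alpha^3=(\psi_{\theta+u}-\psi_\theta)\alpha^2 .
\end{gather*}
Then $\Delta=\Delta_\theta=(a_++a_0)\alpha-(a_0+a_-)\beta$, and direct expansion gives
\begin{equation}\label{5.5}
\alpha\beta(\alpha+\beta)^2=\Delta(\alpha^2+\alpha\beta+\beta^2)-\Gamma(\theta)+\Gamma(\theta-u).
\end{equation}
We claim that
\begin{equation}\label{5.6}
\max\{\alpha^4,\beta^4\}\le6\{\alpha\beta(\alpha+\beta)^2+2\Delta^2\}.
\end{equation}
By symmetry we may assume $|\alpha|\ge|\beta|$. Nonnegativity gives $a_++a_0\ge|\alpha|$ and $a_0+a_-\le3(a_++a_0)$. There are three cases.
\begin{itemize}
\item If $\alpha\beta\le0$, then $|\Delta|\ge\alpha^2$ and $\alpha\beta(\alpha+\beta)^2\ge-\alpha^4$.
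\item If $\alpha\beta>0$ and $|\beta|\le|\alpha|/6$, then $|\Delta|\ge\alpha^2/2$.
\item If $\alpha\beta>0$ and $|\beta|>|\alpha|/6$, then $\alpha\beta(\alpha+\beta)^2\ge\alpha^4/6$.
\end{itemize}
This proves (\ref{5.6}). From (\ref{5.5}), (\ref{5.6}) and Young's inequality,
$$
\alpha^4+\beta^4\le C\Delta^2-24\{\Gamma(\theta)-\Gamma(\theta-u)\}.
$$

Integrate this against $\varpi_n(\theta)\,d\theta\,d\nu$. After a shift of $\theta$, the last term becomes the integral of $24(\varpi_n(\theta+u)-\varpi_n(\theta))\Gamma(\theta)$. Since $\varpi_n=\chi_n^2$, this integrand is at most
$$
\tfrac12\bigl(\varpi_n(\theta+u)+\varpi_n(\theta)\bigr)\alpha^4
+C\bigl(\chi_n(\theta+u)-\chi_n(\theta)\bigr)^2(\psi_{\theta+u}-\psi_\theta)^2 .
$$
The first summand integrates to $\frac12\iint(\alpha^4+\beta^4)\varpi_n$, which is finite and can be moved to the left-hand side. The second integrates to $O(|u|^4L^{-2})$. It remains to note that $y^4\bar\psi^2\le(a_+-a_-)^4\le8(\alpha^4+\beta^4)$.

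\medskip{\it Proof of (ii).} Fix $\eta>0$. Split the integral $S$ at $|y|=N|u|$, with $N$ taken from (\ref{4.3}), and apply the Cauchy inequality to the part where $|y|>N|u|$. For large $n$ we obtain
$$
S^2|u|^{-2}\le C_\eta|u|^4+\eta Y .
$$
If $\eta$ is small, (\ref{5.3}) and Lemma \ref{l5} give
$$
\int K\varpi_n\,d\theta\le\frac12\int{\cal E}\varpi_n\,d\theta+C\eta\,b^4L^{-2}+C_\eta b^4 .
$$
By Taylor's formula, $\int|\tilde\varpi_n-\varpi_n|\le Cb^2L^{-2}$. Both densities have integral one, and $I(\theta)=I_d+o(1)$ on their supports. So (\ref{5.4}) gives
$$
\int{\cal E}\varpi_n\,d\theta=u'\bar I_nu+o(b^4L^{-2}).
$$
Now $nb^4L^{-2}\le C$, $nb^4\to0$, and $\eta$ is arbitrary. This proves (\ref{5.2}).

\medskip{\it Proof of Corollary \ref{c1}.} Finite Fisher information means that the root of the density has a gradient in $L_2$. Translations are continuous in $L_2$, so A1 holds. Neither $I(\theta)$ nor $K(\theta-u,\theta+u)$ depends on $\theta$. The proof of (ii), with $L=n^{1/2}b_n^2$, gives $nK(-u,u)\le n|u|^2/2+o(1)$. This is (\ref{5.2}) for every choice of $L_n$.

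\section{Proofs of Theorems \ref{t3}, \ref{t4} and Proposition \ref{p1}}

The upper bounds use a likelihood ratio estimator of the type introduced in \cite{hu}.

\begin{lemma}\label{l6}
Let $d=1$ and assume A1. Suppose that, for every $x$, the function $\theta\mapsto p_\theta(x)$ is continuous and quasi-concave on a fixed interval $(-2\delta,2\delta)$. Then there is an estimator such that, uniformly in $|\theta|\le L$,
$$
P_\theta(|\hat\theta_n-\theta|>b)\le\frac{1+o(1)}{(2\pi)^{1/2}r}
\bigl(e^{-nK(\theta,\theta+2b)}+e^{-nK(\theta,\theta-2b)}\bigr).
$$
\end{lemma}

{\it Proof.} Put $\hat\theta_n=b+\sup\{t\in(-\delta,\delta):p_{t+2b}>p_t\}$, and put $\hat\theta_n=0$ if the set is empty. Suppose that $p_\theta>\max\{p_{\theta-2b},p_{\theta+2b}\}$. Then the set contains $\theta-2b$. By quasi-concavity it contains no $t\ge\theta$. Hence $|\hat\theta_n-\theta|\le b$. It remains to apply (\ref{3.7}) to
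$$
P_\theta(p_\vartheta\ge p_\theta)=e^{-nK(\theta,\vartheta)}E_Q[g(\Lambda);\,\Lambda\ge0],
\qquad\vartheta=\theta\pm2b .
$$

{\it Proof of Theorem \ref{t3}.} Put $\kappa_n=2d(2\pi)^{-1/2}r^{-1}e^{-nK_1(b)}$. Applying Lemma \ref{l6} to each coordinate gives $R_n\le(1+o(1))\kappa_n$. Theorem \ref{t1} gives $R_n\ge(1+o(1))B_n$. It remains to show that $B_n\ge(1+o(1))\kappa_n$.

Since $M(s)$ is a product over the coordinates, $K(-u,u)\le\sum_jK_1(|u_j|)$. Fix $N$ and consider the part of the face $u_1=b$ where $|u_j|\le Nn^{-1/2}$ for $j\ge2$. On it $|u|\sim b$ and $d\omega=b|u|^{-d}du_2\cdots du_d$. By Lemma \ref{l2}, $nK_1(|u_j|)=nu_j^2/2+o(1)$ for $j\ge2$. The contribution of this part to (\ref{2.1}) is therefore at least
$$
(1+o(1))(2\pi)^{-1/2}r^{-1}e^{-nK_1(b)}\,P(\zeta_{d-1}\in[-N,N]^{d-1}).
$$
Add the $2d$ faces and let $N\to\infty$.

\medskip{\it Proof of Theorem \ref{t4}.} We have $G_n\sim2d(2\pi)^{-1/2}r^{-1}e^{-r^2/2}$. We take a product of $d$ copies of a scalar model and apply Lemma \ref{l6} to each coordinate. It is thus enough to find a scalar model that satisfies A2 and the conditions of that lemma, and for which
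$$
K(\theta-b,\theta+b)\ge b^2/2+b^{2+\lambda}/12 .
$$

Let $X$ be normal with variance $1$ and mean $A(\theta)=\int_0^\theta(1+|t|^\lambda)\,dt$. Then $I(\theta)=(1+|\theta|^\lambda)^2$, and A1 and A2 hold. The likelihood is quasi-concave because $A$ is increasing. Moreover,
$$
K(\theta-b,\theta+b)=\frac{(A(\theta+b)-A(\theta-b))^2}{8}
\ge\frac{b^2}{2}\Bigl(1+\frac{b^\lambda}{1+\lambda}\Bigr)^2
\ge\frac{b^2}2+\frac{b^{2+\lambda}}3 .
$$

For $\lambda=2$ we may instead take the Bernoulli law with success probability $(1+\sin\theta)/2$. Its likelihood is quasi-concave on $(-\pi/2,\pi/2)$, and $I\equiv1$. Here $M(\frac12)=\cos b$, so $K\ge-\ln\cos b\ge b^2/2+b^4/12$.

\medskip{\it Proof of Proposition \ref{p1}.} In this model $I\equiv I_2$, and $K(-u,u)\ge-\ln M(\frac12)=\sum_j\ln\cosh u_j$. Hence
\begin{equation}\label{6.1}
B_n\le\exp\{-nb^2/2+Cnb^4\}.
\end{equation}
Let $v_1=(1,0)$, $v_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$ and $\theta_*=-\frac{b^2}8(1,1)$. No open disc of radius $b$ contains all three points $bv_k$. So, for any estimator, one of the events $\{\hat\theta_n-bv_k\notin\Omega_n\}$ has $P_{\theta_*}$-probability at least $1/3$.

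For this $k$ put $z=bv_k-\theta_*$. Under $P_{\theta_*}$ the variable $\ln(p_{\theta_*}/p_{bv_k})$ has variance $O(nb^2)$ and mean
$$
n\sum_{j=1}^2(e^{-z_j}-1+z_j)=n\Bigl(\frac{b^2}2-\frac{b^3}{24}+O(b^4)\Bigr).
$$
Here we used the identity $v_{k1}^3+v_{k2}^3=\frac14+\frac34(v_{k1}+v_{k2})$. Chebyshev's inequality and a change of measure give
$$
R_n(\Omega_n)\ge\tfrac16\exp\{-nb^2/2+nb^3/24-Cnb^4-Cn^{1/2}b\}.
$$
If $nb^4\to\infty$, then $n^{1/2}b=o(nb^3)$. Comparison with (\ref{6.1}) completes the proof.

\end{document}
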